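\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\val}{\mathrm{val}}
\newcommand{\rk}{\mathrm{rank}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}

\title{Feasibility analysis of ten sporadic tasks on two processors is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove that it is PSPACE-complete to decide whether ten constrained-deadline sporadic tasks are feasible on two identical processors. On one processor, any fixed number of tasks can be tested in polynomial time. Our reduction enlarges its input only by a constant factor. It therefore determines the exact complexity of the problem for which Bonifaci and Marchetti-Spaccamela \cite{BM} gave a doubly exponential test: the problem is complete for nondeterministic linear space. Inputs of $s$ bits can be decided in time $2^{O(s)}$ and, unconditionally, cannot be decided in space $o(s)$. The same holds for $m+8$ tasks on $m$ processors, for every $m\ge2$.
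\end{abstract}

\section{Introduction}

Before a safety-critical system is deployed, its designer has to know that no pattern of events can make it miss a deadline. The usual model of a recurring activity in such a system is the \emph{sporadic task} $(C_i,D_i,P_i)$. It releases jobs at unknown times, at least $P_i$ apart, and each job needs up to $C_i$ units of processing within $D_i$ units of its release. A system of $n$ tasks is \emph{feasible} on $m$ identical processors if every job sequence it can generate has a schedule, with preemption and migration, that meets all deadlines.

We are interested in two questions about testing feasibility:
\begin{itemize}
\item How much time and space does an exact test need, in terms of the number $s$ of input bits?
\item Does the problem become tractable when there are only a few tasks?
\end{itemize}

\paragraph{Previous work.}
Both questions are well understood on one processor. The problem is coNP-complete \cite{ER}, even in the strong sense \cite{EY}. For a fixed number of tasks it is solvable in polynomial time, by integer programming in fixed dimension \cite{BMR,BRH}.

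For several processors, the existence of an exact test was posed as an open problem in \cite{BP}. Bonifaci and Marchetti-Spaccamela \cite{BM} solved it. Their main theorem decides the feasibility of a constrained-deadline system ($D_i\le P_i$) in time $2^{2^{O(s)}}$, and bounds the length of a shortest witness of infeasibility by $2^{2^{O(s)}}$. They also give a test in space $2^{O(s)}$, and they ask for better algorithms or for hardness beyond coNP. We know of no published improvement of these bounds, and of no hardness result for a fixed number of tasks.

Some related problems are known to be PSPACE-hard: schedulability under a scheduler that is part of the input \cite{GGL}, feasibility of recurrent DAG tasks \cite{BM25}, and pinwheel scheduling \cite{Fot}. In each case the instance contains a program, a graph or a list of tasks that grows with the computation being encoded. Pinwheel scheduling is in fact fixed-parameter tractable in the number of tasks \cite{GSW}.

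\paragraph{Our results.}
Our main result answers the second question negatively. Feasibility is PSPACE-complete for \emph{ten} constrained-deadline tasks on \emph{two} processors, and more generally for every fixed $m\ge2$ and $n\ge m+8$ (Theorem~\ref{thm:hard} and Corollary~\ref{cor:main}). Thus, unless $\mathrm{P}=\mathrm{PSPACE}$, no test runs in time $f(n,m)\,s^{g(n,m)}$, for any functions $f$ and $g$.

The same reduction answers the first question. The feasibility problem, even with arbitrary deadlines, can be solved in nondeterministic space $O(s)$ and in time $2^{O(s)}$, with witnesses of length $2^{O(s)}$ (Theorem~\ref{thm:alg}). This upper bound is a short consequence of Horn's flow model \cite{Horn}. Our lower bound matches it up to constant factors, because every language in nondeterministic linear space reduces to ten-task instances of \emph{linear} size. So the nondeterministic space complexity is exactly $\Theta(s)$. A test running in time $2^{o(s)}$ would give such an algorithm for every language in nondeterministic linear space.

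Ten tasks consist of thirty numbers, which leaves no room for a gadget per variable or per tape cell. We store a whole machine configuration in the digits of a single time instant. Eight tasks have to place their jobs so that many instants, called \emph{holes}, lie in no job window. Four of them force four groups of digits to be nondecreasing from each hole to the next. If two such groups have a fixed sum, then neither can change, and this provides memory. The other four tasks are forced to be strictly periodic, and each tests a linear form of the digits modulo~1. These tests suffice to run a shift register that simulates the machine. The last two tasks turn a large number of holes into an overload of two processors.

Several ingredients have precedents. The passage from infinite to finite job sequences by K\"onig's Lemma is from \cite{BM}. Encoding data in the residues of a time instant underlies the uniprocessor reductions \cite{ER,EY} and Lagarias's work on simultaneous approximation \cite{Lag}. Accumulated delays serve as memory, in a different way, in \cite{Fot}. Threshold recurrences that interleave several sequences have been studied as neuronal automata with memory \cite{CTT}.

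\paragraph{Organization.}
Section~\ref{sec:def} fixes the model and the notation. Section~\ref{sec:alg} gives the algorithm, and Section~\ref{sec:hard} proves the lower bound and its consequences. Section~\ref{sec:conc} lists what remains open.

\section{Definitions}
\label{sec:def}

Time is divided into slots $t\in\N=\{0,1,\dots\}$. An instance consists of $m$ and of $n$ tasks $(C_i,D_i,P_i)$. All numbers are positive integers written in binary, and $s$ is the total number of bits.

A job of task $i$ released at time $r$ must be processed in $C_i$ slots of its \emph{window} $\{r,\dots,r+D_i-1\}$. We ignore shorter jobs, since they are only easier to schedule. A set of jobs is \emph{legal} if any two releases of the same task $i$ are at least $P_i$ apart. A schedule processes at most $m$ jobs per slot. Jobs of the same task are processed one at a time and in order of release; this matters only if $D_i>P_i$. A \emph{witness} is a legal set, finite or infinite, that has no schedule meeting all deadlines. A finite witness has \emph{length} one more than its last release time. The system is \emph{feasible} if there is no witness.

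We write $\fr{\xi}$ for the fractional part of a real number $\xi$. A congruence without a stated modulus is meant modulo~1, and ``$\xi\in I$ mod 1'' means that $\xi$ is congruent to a point of the interval $I$. Vectors are compared coordinatewise, and $x<x'$ means $x\le x'$ and $x\ne x'$.

A many-one reduction is \emph{linear} if it is computable in logarithmic space and maps an input $X$ to an output of $O(|X|)$ bits. Linear reductions compose. Addition, multiplication and division with remainder of binary integers can be done in logarithmic space \cite{CDL}, so a constant number of these operations is allowed in a linear reduction. We also use that nondeterministic linear space is closed under complement \cite{Imm,Sze}.

\section{An algorithm for feasibility analysis}
\label{sec:alg}

We begin with a characterization of infeasibility that does not mention schedules. For a finite legal set $\J$, let $a_\J(t)$ be the number of tasks that have a job in $\J$ whose window contains $t$. Write $C_j$ for the compute time of a job $j$. The \emph{excess} of $\J$ is
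\[
 \sum_{j\in\J}C_j-\sum_{t\in\N}\min\{m,a_\J(t)\}.
\]

\begin{lemma}
\label{lem:excess}
A task system is infeasible if and only if some finite legal set has positive excess. Every such set is a witness.
\end{lemma}
\begin{proof}
At most $\min\{m,a_\J(t)\}$ jobs of $\J$ can be processed in slot $t$, so a set with positive excess is a witness.

Conversely, take any witness. Its partial schedules without a missed deadline form a finitely branching tree with no infinite branch. By K\"onig's Lemma the tree is finite, so some finite subset $\J_0$ is already a witness. Following \cite{Horn}, build a network with these arcs:
\begin{itemize}
\item from the source to each $j\in\J_0$, with capacity $C_j$;
\item from a job $j$ of task $i$ to $(i,t)$, for each $t$ in its window, with infinite capacity;
\item from $(i,t)$ to $t$, with capacity 1, and from $t$ to the sink, with capacity $m$.
\end{itemize}
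An integral flow saturating the source arcs would give a schedule. (The slots of each task can be reassigned to its jobs in order of release, because their deadlines come in the same order.) Hence some cut has capacity less than $\sum_{j\in\J_0}C_j$. Let $\J$ be the set of jobs on its source side. The capacity of the cut is at least $\sum_{j\in\J_0\setminus\J}C_j+\sum_t\min\{m,a_\J(t)\}$, so $\J$ has positive excess.
\qed
\end{proof}

\begin{theorem}
\label{thm:alg}
Feasibility of a sporadic task system with arbitrary deadlines can be decided in time $2^{O(s)}$, in space $O(s^2)$, and in nondeterministic space $O(s)$. An infeasible system has a witness of length $2^{O(s)}$.
\end{theorem}
\begin{proof}
Let $E_i=\max\{D_i,P_i\}$ and $\Pi=\prod_iE_i\le2^s$. A \emph{state} records, for each task, the time $e_i\in\{1,\dots,E_i\}$ since its last release, truncated at $E_i$. The \emph{idle} state is $(E_1,\dots,E_n)$. An arc describes one slot. It chooses a set $I\subseteq\{i:e_i\ge P_i\}$ and sets $e_i=0$ for $i\in I$. Its weight is then
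\[
 \sum_{i\in I}C_i-\min\{m,|\{i:e_i<D_i\}|\},
\]
and it leads to the state $(\min\{e_i+1,E_i\})_i$. Closed walks from the idle state describe exactly the finite legal sets, and the weight of a walk is the excess of its set.

Keep only the states reachable from the idle state. Each of them can return to it. A closed walk of positive weight contains a simple cycle of weight at least 1. Conversely, given such a cycle, we can walk to it, traverse it $2m\Pi$ times, and walk back. Every arc has weight at least $-m$, so this gives a closed walk of positive weight and length at most $4m\Pi^2$.

By Lemma~\ref{lem:excess}, the system is infeasible exactly when there is a positive cycle, and it then has a witness of length at most $4m\Pi^2$. The Bellman--Ford algorithm detects a positive cycle with $O(2^n\Pi^2)$ arithmetic operations. A nondeterministic machine can instead guess the closed walk, storing only the state, the length and the weight, in $O(s)$ bits. Closure under complement and Savitch's theorem \cite{Sav} give the space bounds.
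\qed
\end{proof}

\begin{remark}
The bound on the length has the right order. Take $m$ tasks $(1,1,1)$ and one task $(1,D,D)$. This system is infeasible, and every witness has length at least $D$, which is $2^{\Omega(s)}$ for fixed $m$.
\end{remark}

\section{Hardness with ten tasks}
\label{sec:hard}

The lower bound is a composition of four linear reductions. They pass through three intermediate problems, which we call \textsc{Recurrence}, \textsc{Chain} and \textsc{Holes}.

\subsection{From machines to recurrences}

We first compress a computation into a single two-sided inequality, imposed on every factor of a binary sequence.

\begin{definition}
An instance of \textsc{Recurrence} consists of integers $f_0,\dots,f_{N-1}$ with sum zero ($N\ge2$), integers $\lo\le0\le\hi$, and a word $w\in\{0,1\}^N$. A binary word $b_0\dots b_{N-1}$ is \emph{valid} if $\lo\le\sum_if_ib_i\le\hi$. The question is whether some infinite binary sequence starts with $w$, is eventually zero, and has only valid factors of length $N$. The instance is \emph{$B$-bounded} if $\sum_i|f_i|$, $-\lo$ and $\hi$ are at most $B$.
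\end{definition}

\begin{lemma}
\label{lem:rec}
Every language in nondeterministic linear space has a linear reduction to $B$-bounded \textsc{Recurrence}, for some constant $B\ge1$ that depends on the language.
\end{lemma}
\begin{proof}
Take a one-tape machine for the language that uses $|X|+O(1)$ cells on input $X$. We may assume that it never stops, that it accepts by entering a special non-initial state, and that each move has two alternatives, which coincide for the first move.

Write a configuration as a word of length $\nu=|X|+O(1)$ that begins and ends with $\#$. Each other letter holds a tape symbol, the state if the head is there, and a bit that is chosen afresh in every step. The bit under the head selects the next move. Let $\gamma_0\gamma_1\dots$ consist of $\#\#$ followed by the successive configurations. For $k\ge\nu+2$, the letter $\gamma_k$ is a fixed function of $\gamma_{k-\nu-1}$, $\gamma_{k-\nu}$, $\gamma_{k-\nu+1}$ and one free bit.

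\emph{The circuit.} Compute this function by a fixed circuit with nodes $1,\dots,r$ in topological order. Its $k$-th copy is called \emph{block} $k$. One node is the \emph{coin}, which supplies the free bit. All other nodes are NOR gates with at most two inputs. Some \emph{output gates} encode $\gamma_k$. An \emph{accept gate} is 1 exactly when $\gamma_k$ holds the accepting state. Four \emph{power gates} each negate the accept gate and are not inputs of any gate. Every bit taken from an earlier block is first read by a one-input gate of its own, which is not an output gate.

Define weighted edges between the nodes. Each input of a gate gives an edge of weight $-2$, whose \emph{delay} $d\in\{0,\nu-1,\nu,\nu+1\}$ says how many blocks back the input lies. In addition, every node receives edges of delay 1 from three power gates other than itself. Their weights are $2,2,2$ for a gate and $2,2,1$ for the coin. There are no loops, and each ordered pair of nodes has at most one edge. Let $A$ be the total weight. The weights entering each node have positive sum, equal to 4 for a power gate, so $A\ge16$.

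\emph{The inequality.} Let $\rho=4^{r+1}$ and $N=(\nu+2)\rho$. Node $i$ of block $k$ is stored at the \emph{node position} $k\rho+4^i$. An edge $e$ from $j$ to $i$ with delay $d$ has \emph{lag} $L_e=d\rho+4^i-4^j\in\{1,\dots,N-1\}$. For $t\ge N-1$ we require
\begin{equation}
\label{eq:rule}
 5-A\le S_t-Ab_t\le5,\qquad\text{where } S_t=\sum_e\mathrm{weight}(e)\,b_{t-L_e}.
\end{equation}
The coefficients sum to zero, and the instance is $16r$-bounded. The word $w$ consists of blocks $0,\dots,\nu+1$. In it the output gates encode $\gamma_0,\dots,\gamma_{\nu+1}$, the power gates are 1, and all other bits are 0. This is a linear reduction.

\emph{Correctness.} Say that $e$ is \emph{live} at $t$ if $t-L_e$ is a node position. An edge from $j$ to $i$ is live exactly when $t\equiv4^i-4^j+4^l\pmod\rho$ for some node $l$. A sum of at most three of the numbers $4^1,\dots,4^r$ is less than $\rho$ and determines its multiset of summands. There are two cases.
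\begin{itemize}
\item Let $t\equiv4^{i'}\pmod\rho$. Then $\{i',j\}=\{i,l\}$. Since $j\ne i$, we get $j=l$ and $i=i'$. So the live edges are the edges into $i'$, and each reads the intended node of the intended block.
\item Let $t$ not be a node position. Then $j\notin\{i,l\}$. Two solutions $(i,j,l)$ and $(i',j',l')$ satisfy $\{i,l,j'\}=\{i',l',j\}$ as multisets, so $j=j'$ and $\{i,l\}=\{i',l'\}$. Hence at most two edges are live.
\end{itemize}

Suppose that all ones before position $t$ are at node positions. Then $-4\le S_t\le6$. So \eqref{eq:rule} forces $b_t=0$ if $S_t\le4$, forces $b_t=1$ if $S_t=6$, and allows both values if $S_t=5$. Outside the node positions $S_t\le4$. This shows that $w$ is valid and, by induction, that ones occur only at node positions.

If the power gates of block $k-1$ are 1, then every gate of block $k$ computes its NOR and the coin is free. If they are 0, then block $k$ is zero. So the sequences that start with $w$ and satisfy \eqref{eq:rule} follow the computations of the machine. Such a sequence vanishes after the first block whose accept gate is 1. If there is no such block, its power gates are 1 forever.
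\qed
\end{proof}

\subsection{From recurrences to chains}

Next we run the recurrence along a monotone path in four dimensions.

\begin{definition}
An instance of \textsc{Chain} consists of an integer $\Lambda\ge2$, a nonzero point $K\ge0$ of the lattice
\[
 \Gamma=\{(x_0,x_1,x_2,x_3)\in\Z^4:\ \Lambda\mid x_0+x_1,\ \ \Lambda\mid x_2+x_3\},
\]
and four linear forms $\ell_1,\dots,\ell_4$ whose coefficients are rationals with a given common denominator $Q$. A point $x\in\Gamma$ is \emph{admissible} if $0\le x\le K$ and $\fr{\ell_i(x)}\le\fr{\ell_i(K)}$ for all $i$. Let $\rk(x)=(x_0+x_1+x_2+x_3)/\Lambda$. The question is whether there is a \emph{full chain}, that is, a strictly increasing sequence of admissible points from $0$ to $K$ with $\rk(K)$ steps.
\end{definition}

Every step of a chain raises the rank by at least one, so a full chain has only two kinds of steps. A \emph{$u$-step} raises $x_0+x_1$ by $\Lambda$ and leaves $x_2,x_3$ unchanged. A \emph{$v$-step} raises $x_2+x_3$ by $\Lambda$ and leaves $x_0,x_1$ unchanged.

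If $x$ is admissible then so is $K-x$, because $\fr{\ell_i(K-x)}=\fr{\ell_i(K)}-\fr{\ell_i(x)}$. Our construction has to respect this symmetry. The first half of the chain will run the recurrence backwards, from the zero word to $w$, and the second half will be its reflection.

Fix a $B$-bounded instance of \textsc{Recurrence}. Let $\beta$ be the least power of two with $\beta\ge2000B$, and let $q=\beta^N$ and $\Lambda=2q$. A word $b=b_0\dots b_{N-1}$ has value $\val(b)=\sum_ib_i\beta^i$. A point $x\in\Gamma$ has two \emph{registers} and a \emph{phase}:
\[
 u=(x_0+q/\beta)\bmod q,\qquad v=(x_2+q/\beta)\bmod q,\qquad p=\frac{x_2+x_3-x_0-x_1}{\Lambda}.
\]
At $x=0$ both registers hold the word $0\dots01$. A $v$-step raises the phase by one and preserves $u$. A $u$-step lowers it by one and preserves $v$.

Let $\alpha_j=f_0+\dots+f_j$, so that $\alpha_{N-1}=0$, and define
\begin{gather*}
 \alpha=1+8\sum_{j=0}^{N-2}\alpha_j\beta^{N-1-j},\qquad
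 \lambda_1=\frac{4-8\,\lo}{\beta},\qquad \lambda_2=\frac{4+8\,\hi}{\beta},\\
 F(x)=\frac{\alpha(x_2-x_0)}{q},\qquad G(x)=\frac{\beta x_0-x_2}{q}.
\end{gather*}
Note that $\alpha\equiv1\pmod{8\beta}$ and $0<\lambda_1,\lambda_2<1/100$.

\begin{lemma}
\label{lem:forms}
Let $x\in\Gamma$.
\begin{enumerate}
\item[(a)] $F(x)\equiv0$ if and only if $u=v$. Moreover, $G(x)\in[1/\beta-1/q,\,1/\beta]$ mod 1 if and only if $v-\beta u$ is $0$ or $1$ modulo $q$.
\item[(b)] If $u=v=\val(b)$ for a binary word $b$, then $\fr{G(x)}<2/\beta$.
\item[(c)] If $u=\val(b_1\dots b_N)$ and $v=\val(b_0\dots b_{N-1})$ for bits $b_0,\dots,b_N$, then $F(x)\in[-\lambda_1,\lambda_2]$ mod 1 if and only if $b_0\dots b_{N-1}$ is valid.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $F\equiv\alpha(v-u)/q$ and $G\equiv1/\beta-(v-\beta u)/q$. As $\alpha$ is odd and $q$ is a power of two, (a) follows.

For (b), write $u=b_{N-1}q/\beta+u'$, where $0\le(\beta-1)u'<q/\beta$. Then $G\equiv(1-b_{N-1})/\beta+(\beta-1)u'/q$, and this number lies in $[0,2/\beta)$.

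For (c), substitute $v-u=\sum_{i<N}(b_i-b_{i+1})\beta^i$ and drop the integer terms:
\[
 F\equiv\frac{v-u}{q}+8\sum_{k=0}^{N-1}\frac{\sigma_k}{\beta^{k+1}},
 \qquad \sigma_k=\sum_{j=k}^{N-1}\alpha_j(b_{j-k}-b_{j-k+1}).
\]
Summation by parts gives $\sigma_k=\alpha_kb_0+\sum_{j>k}f_jb_{j-k}$. Thus $\sigma_0=\sum_jf_jb_j$, and $|\sigma_k|\le B$ for all $k$. Also $|v-u|<q/(\beta-1)$. So $F\equiv(8\sigma_0+\varepsilon)/\beta$ with $|\varepsilon|\le(\beta+8B)/(\beta-1)<2$. This number lies in $(-1/2,1/2)$, and it lies in $[-\lambda_1,\lambda_2]$ exactly when $\lo\le\sigma_0\le\hi$.
\qed
\end{proof}

We now complete the instance. The target of the first half of the chain is the point $y$ with
\[
 y_0=y_2=2^Nq+\val(w)-q/\beta,\qquad y_1=y_3=2^N\Lambda-y_0 .
\]
It has phase 0, and both of its registers hold $w$. Let
\[
 e=\fr{G(y)},\qquad g=\frac18+e+\frac1{2\beta},\qquad \Delta=\frac q2+\frac q{4\beta}.
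\]
By Lemma~\ref{lem:forms}(b), $e<2/\beta$, so $1/8<g<1/7$. Finally, set
\begin{gather*}
 K=2y+(\Delta,\Lambda-\Delta,0,0),\\
 \ell_1=F+\lambda_1p,\qquad \ell_2=-F+\lambda_2p,\\
 \ell_3=G+(1/q-1/\beta)p,\qquad \ell_4=G+(g-1/\beta)p .
\end{gather*}
These forms have common denominator $Q=2q^2$. For fixed $B$, all the numbers have $O(N)$ bits and can be computed in logarithmic space.

\begin{lemma}
\label{lem:adm}
Let $x\in\Gamma$ and $0\le x\le K$.
\begin{enumerate}
\item[(a)] In phase 0, $x$ is admissible if and only if $u=v$ and $\fr{G(x)}\le g$.
\item[(b)] In phase 1, $x$ is admissible if and only if $v-\beta u$ is $0$ or $1$ modulo $q$ and $F(x)\in[-\lambda_1,\lambda_2]$ mod 1.
\item[(c)] In phase 2, $x$ is not admissible.
\item[(d)] No $v$-step joins an admissible point of phase $-1$ to an admissible point of phase 0.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $p(K)=-1$, $F(K)=-\alpha\Delta/q\equiv1/2-1/(4\beta)$, and $G(K)\equiv2e+1/4=2g-1/\beta$. So the four bounds $\fr{\ell_i(K)}$ are
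\[
 g_1=\frac12-\frac1{4\beta}-\lambda_1,\qquad g_2=\frac12+\frac1{4\beta}-\lambda_2,\qquad 2g-\frac1q,\qquad g .
\]
Therefore $x$ is admissible exactly when, modulo 1,
\begin{align*}
 F&\in\lambda_1(-p)+[0,g_1], & F&\in\lambda_2p+[-g_2,0],\\
 G&\in(1/\beta-1/q)p+[0,2g-1/q], & G&\in(1/\beta-g)p+[0,g].
\end{align*}
Note that $g_1+g_2<1$ and $4g<1$. Hence, for $p\in\{0,1,2\}$, the two intervals in each row lie in a common interval of length less than 1, and we may intersect them as real intervals.

For $p=0$ the intersections are $\{0\}$ and $[0,g]$. For $p=1$ they are $[-\lambda_1,\lambda_2]$ and $[1/\beta-1/q,1/\beta]$. With Lemma~\ref{lem:forms}(a) this proves (a) and (b). For $p=2$ the intervals for $G$ are disjoint, since $2/\beta-g<2/\beta-2/q$. This proves (c).

For (d), part (a) shows that every admissible point $z$ of phase 0 has $z_0\equiv z_2\pmod q$, and hence $\fr{(\beta-1)z_0/q}\le g$. Suppose that $x\to x'$ is a step as in (d). Then $x'$ and $K-x$ are admissible points of phase 0, and $x'_0+(K-x)_0=K_0$. It follows that $\fr{(\beta-1)K_0/q}\le2g<1/2$. But
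\[
 \frac{(\beta-1)K_0}{q}\equiv2e+\frac{(\beta-1)\Delta}{q}\equiv\frac34+2e-\frac1{4\beta},
\]
and the last number lies strictly between $1/2$ and $1$.
\qed
\end{proof}

\begin{lemma}
\label{lem:chain}
A full chain exists if and only if the answer to the \textsc{Recurrence} instance is yes.
\end{lemma}
\begin{proof}
Call a word a \emph{shift} of another if it arises by adding a bit in front and deleting the last bit. Let $W_0=0\dots01$.

Suppose the answer is yes. Take a suitable sequence whose factors of length $N$ are distinct up to the first zero factor, and read these factors backwards. The zero word is valid and is a shift both of itself and of $W_0$. After padding with copies of it, we obtain valid words $W_1,\dots,W_{2^N}=w$, where each $W_j$ is a shift of $W_{j-1}$.

Put $z_j=jq+\val(W_j)-q/\beta$ and $\bar z_j=j\Lambda-z_j$. Then $z_0=\bar z_0=0$, and both sequences increase. The steps
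\[
 (z_{j-1},\bar z_{j-1},z_{j-1},\bar z_{j-1})\ \to\ (z_{j-1},\bar z_{j-1},z_j,\bar z_j)\ \to\ (z_j,\bar z_j,z_j,\bar z_j)
\]
for $j=1,\dots,2^N$ lead from $0$ to $y$. All these points are admissible by Lemmas~\ref{lem:forms} and~\ref{lem:adm}. A $u$-step leads from $y$ to $K-y$. From there, the reflections $K-x$ of the previous points lead to $K$.

Conversely, take a full chain. Its phase starts at 0, ends at $-1$, and changes by $\pm1$ in each step. Let $x\to x'$ be its first step into phase $-1$; this is a $u$-step. By Lemma~\ref{lem:adm}(c), the part from $0$ to $x$ uses only phases 0 and 1. By Lemma~\ref{lem:adm}(d), the part from $x'$ to $K$ uses only negative phases. Its reflection is a chain from $0$ to $K-x'$ with nonnegative phases, and so it also uses only phases 0 and 1.

Each of these two chains from $0$ is a sequence of rounds, each consisting of a $v$-step and then a $u$-step. Suppose that both registers hold a binary word $W$ at the start of a round. The $v$-step preserves $u$, so by Lemmas~\ref{lem:adm}(b) and~\ref{lem:forms}(c) it writes a valid shift of $W$ into $v$. The $u$-step preserves $v$, so by Lemma~\ref{lem:adm}(a) it copies that word into $u$. By induction, the two chains end with binary words $W'$ and $W''$ that arise from $W_0$ by valid shifts.

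Since $x'_2=x_2$, we have $x_2+(K-x')_2=2y_2$. Therefore
\[
 \val(W')+\val(W'')\equiv2\,\val(w)\pmod q .
\]
There are no carries on either side, so $W'=W''=w$. The two chains together have $\rk(K)-1>0$ steps, so one of them has at least one round. Read its words backwards, from $w$ to the word written in the first round. They are the consecutive factors of a finite sequence that ends with $N-1$ zeros. Appending zeros creates only zero factors, which are valid. So the answer is yes.
\qed
\end{proof}

\subsection{From chains to holes}

We now map the four dimensions into the time line.

\begin{definition}
An instance of \textsc{Holes} consists of integers $H>h\ge0$ and $k$ pairs $(D_i,P_i)$, with $1\le D_i<P_i$ and $D_1<H$. For pair $i$, consider windows of $D_i$ consecutive slots inside $\{1,\dots,H-1\}$ whose starts are at least $P_i$ apart. Let $n_i^*$ be the largest possible number of such windows. A \emph{placement} chooses $n_i^*$ such windows for every $i$. Its \emph{holes} are the slots of $\{1,\dots,H-1\}$ that lie in no window. The question is whether some placement has at least $h$ holes.
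\end{definition}

Different pairs choose their windows independently. We use two kinds of pairs. A \emph{monotone} pair has $D=P-1$. A \emph{rigid} pair has $D=P-1-((-H)\bmod P)$, where $P$ is such that $D\ge1$.

\begin{lemma}
\label{lem:pairs}
Let $0=t_0<t_1<\dots<t_c=H$. A pair can place its maximum number of windows while avoiding $t_1,\dots,t_{c-1}$ exactly under the following condition.
\begin{enumerate}
\item[(a)] For a monotone pair: the sequence $(t_j\bmod P)_{j=0}^c$ is nondecreasing.
\item[(b)] For a rigid pair: $(-t_j)\bmod P\le(-H)\bmod P$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The maximum number is $\lfloor H/P\rfloor$. Strictly between $t_{j-1}$ and $t_j$ there is room for exactly $\lfloor(t_j-t_{j-1})/P\rfloor$ windows. Two windows on different sides of an avoided slot automatically start at least $P$ apart. The sum of these floors equals $\lfloor H/P\rfloor$ minus the number of descents of the sequence $t_j\bmod P$.

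(b) Let $d=(-H)\bmod P$. A set of $(H+d)/P$ windows spans at least $H+d-P+D=H-1$ slots. So this number is the maximum, and it is attained only by the windows starting at $1,1+P,1+2P,\dots$. They avoid a slot $t$ exactly when $(-t)\bmod P\le d$.
\qed
\end{proof}

\begin{lemma}
\label{lem:holes}
There is a linear reduction from \textsc{Chain} to \textsc{Holes} with $k=8$.
\end{lemma}
\begin{proof}
Let $R=4\Lambda Q(K_0+K_1+K_2+K_3)$, and define
\[
 \delta_0=1,\quad\delta_1=R+1,\quad\delta_2=R\delta_1,\quad\delta_3=(R+1)\delta_2,\qquad T(x)=\sum_{j=0}^3x_j\delta_j .
\]
The point $x$ will correspond to the slot $M\,T(x)$, for a positive integer $M$ chosen below. Set $H=M\,T(K)$ and $h=\rk(K)-1$.

\emph{Four monotone pairs.} Their periods are $M\Lambda$, $M\delta_1$, $M\Lambda\delta_2$ and $M\delta_3$. Every $\tau\in\N$ has a unique mixed-radix expansion $\tau=T(x)$ with $0\le x_j<\delta_{j+1}/\delta_j$ for $j\le2$. Every $x$ with $0\le x\le K$ is the expansion of $T(x)$. Since $\Lambda$ divides $R$,
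\begin{align*}
 \tau\bmod\Lambda&=(x_0+x_1)\bmod\Lambda,\\
 \tau\bmod\delta_1&=x_0,\\
 \tau\bmod\Lambda\delta_2&=x_0+x_1\delta_1+((x_2+x_3)\bmod\Lambda)\,\delta_2,\\
 \tau\bmod\delta_3&=x_0+x_1\delta_1+x_2\delta_2 .
\end{align*}
Suppose that $0=t_0<\dots<t_c=H$ satisfy Lemma~\ref{lem:pairs}(a) for all four periods. As $M\Lambda$ divides $H$, it divides every $t_j$. So each $t_j$ equals $M\,T(x)$ for an expansion $x$ with $\Lambda\mid x_0+x_1$. The third residue is less than $\delta_2$ at $K$, hence at every $t_j$, and this gives $\Lambda\mid x_2+x_3$. Thus $x\in\Gamma$.

Now $x_0$, $x_1$ and $x_2$ are the leading digits of the second, third and fourth residues, and $x_3$ is the leading digit of $\tau$. So all four are nondecreasing along the sequence. In other words, the $t_j$ come from a strictly increasing sequence of points of $\Gamma$ from $0$ to $K$. Conversely, the same formulas show that every such sequence satisfies Lemma~\ref{lem:pairs}(a) for the four periods.

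\emph{Four rigid pairs.} Consider one of the forms, $\ell(x)=\sum_jc_jx_j$. Put $\theta_{-1}=2$, and
\[
 \theta_j=\theta_{j-1}-\fr{c_j+\delta_j\theta_{j-1}}/\delta_j\quad(j=0,1,2,3),\qquad\theta=\theta_3 .
\]
Then $-\delta_j\theta_j\equiv c_j$. Also $\theta>0$, and by induction $Q\delta_j\theta_j$ is an integer. Moreover,
\[
 -\delta_j\theta\equiv c_j+\varepsilon_j,\qquad\text{where }0\le\varepsilon_j=\delta_j(\theta_j-\theta)<2/R .
\]
Let $M$ be the product of the positive integers $Q\delta_3\theta$ over the four forms. The rigid pair for $\ell$ has period $P=M/\theta$, which is an integer multiple of $Q\delta_3$.

Write $\varepsilon(x)=\sum_j\varepsilon_jx_j$. For an integer vector $x$ with $0\le x\le K$ we have $0\le\varepsilon(x)\le\varepsilon(K)<1/(2Q)$. Since $\fr{\ell(x)}$ is a multiple of $1/Q$,
\[
 \frac{(-M\,T(x))\bmod P}{P}=\fr{-\theta\,T(x)}=\fr{\ell(x)}+\varepsilon(x)<1-\frac1{2Q}.
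\]
Taking $x=K$ and using $P\ge2Q$ shows that the pair has $D\ge1$. Comparing $x$ with $K$ shows that the condition of Lemma~\ref{lem:pairs}(b) holds at $M\,T(x)$ exactly when $\fr{\ell(x)}\le\fr{\ell(K)}$.

Altogether, a set of slots can be left uncovered by a placement exactly when it is the image of the inner points of an admissible chain from $0$ to $K$. No chain has more than $\rk(K)$ steps. So $h$ holes are possible exactly when a full chain exists. The construction uses a constant number of arithmetic operations, so it is a linear reduction.
\qed
\end{proof}

\subsection{From holes to two processors}

Two more tasks turn the number of holes into an excess. A \emph{long} task occupies one processor throughout the horizon. A \emph{filler} task almost fills the other processor wherever a window is placed.

\begin{lemma}
\label{lem:two}
For fixed $k$, there is a linear reduction from \textsc{Holes} with $k$ pairs to infeasibility of $k+2$ constrained-deadline tasks on two processors.
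\end{lemma}
\begin{proof}
Let $Z=(k+1)H$. The tasks are:
\begin{itemize}
\item a task $(H,\ ZD_i,\ ZP_i)$ for each pair $i$;
\item the filler $(Z-1,\ Z,\ Z)$;
\item the long task $(C_*,\ Z(H-1),\ ZH)$, where
\[
 C_*=Z(H-1)+H-h-H\sum_in_i^* .
\]
\end{itemize}
Since $1\le\sum_in_i^*\le k(H-1)$, we have $1\le C_*\le Z(H-1)$. \emph{Frame} $t$ consists of the slots $Zt,\dots,Zt+Z-1$. A job set is \emph{aligned} if all its releases are multiples of $Z$; its windows are then unions of frames.

\emph{Alignment.} Take a finite legal set with positive excess. For $\varphi\in\{0,\dots,Z-1\}$, move every release $r$ to $Z\lfloor(r+\varphi)/Z\rfloor$. The new set is legal, because all periods are multiples of $Z$. A new window contains frame $t$ exactly when the old window contains the slot $Zt+Z-1-\varphi$. As $t$ and $\varphi$ vary, this expression runs once through all slots. So the average of the $Z$ new excesses equals the old excess, and some aligned set has positive excess.

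\emph{One long job.} Among the aligned legal sets with positive excess, let $\J$ have the fewest jobs. Suppose that some frame lies in $a\ge1$ windows, none of which belongs to the long task. Delete these $a$ jobs. The second sum in the excess drops by at least $Z\min\{2,a\}$. The first sum drops by at most $Z-1$ if $a=1$, and by at most $kH+Z-1<2Z$ if $a\ge2$. So the excess grows, which contradicts the choice of $\J$.

Hence every window lies in the union of the long windows. Distinct long windows are separated by at least one frame, so every window lies inside a single long window. The excess is the sum of the excesses of the resulting groups. By minimality, $\J$ has exactly one long job. After a time shift, its window consists of frames $1,\dots,H-1$.

\emph{The excess.} Consider any aligned legal set of this form. Suppose that it has $n_i\le n_i^*$ jobs for pair $i$, and that its jobs other than the long one cover $c$ frames. It has $f\le c$ filler jobs, and its excess is
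\begin{multline*}
 C_*+H\sum_in_i+(Z-1)f-Z(H-1+c)\\
 \le(H-1-c)-h+1-H\sum_i(n_i^*-n_i),
\end{multline*}
with equality if $f=c$. Since $H-1-c<H$, the right side is positive exactly when $n_i=n_i^*$ for all $i$ and $H-1-c\ge h$.

So a set with positive excess yields a placement with at least $h$ holes. Conversely, such a placement yields a set with positive excess: add the long job, and a filler job in every frame that the placement covers. Lemma~\ref{lem:excess} completes the proof.
\qed
\end{proof}

\begin{theorem}
\label{thm:hard}
Fix $m\ge2$ and $n\ge m+8$. Every language in nondeterministic linear space has a linear reduction to the feasibility problem for $n$ constrained-deadline sporadic tasks on $m$ processors.
\end{theorem}
\begin{proof}
Apply Lemmas~\ref{lem:rec}, \ref{lem:chain}, \ref{lem:holes} and~\ref{lem:two} to the complement of the language. This proves the theorem for $m=2$ and $n=10$. Repeating a pair does not change the answer to \textsc{Holes}, so it also holds for $m=2$ and every $n\ge10$.

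For $m>2$, add $m-2$ tasks $(1,1,1)$. If the original system is feasible on two processors, give each new task its own processor. If it is not, take a set with positive excess, and release a job of each new task in every slot covered by its windows. The excess of the enlarged set on $m$ processors is the same.
\qed
\end{proof}

\begin{corollary}
\label{cor:main}
The following hold for the feasibility problem of sporadic task systems. They also hold for its restriction to constrained deadlines and any fixed $m\ge2$ and $n\ge m+8$, and in particular for ten tasks on two processors.
\begin{enumerate}
\item It is PSPACE-complete.
\item It can be solved in nondeterministic space $O(s)$, but not in nondeterministic space $o(s)$.
\item It can be solved in time $2^{O(s)}$. It can be solved in time $2^{o(s)}$ if and only if every language in nondeterministic linear space can.
\item It can be solved in deterministic space $O(s)$ if and only if deterministic and nondeterministic linear space coincide.
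\end{enumerate}
\end{corollary}
\begin{proof}
By Theorems~\ref{thm:alg} and~\ref{thm:hard}, the problem is complete for nondeterministic linear space under linear reductions. Every PSPACE language reduces by padding to a language in linear space, which gives 1. Composing with a linear reduction preserves the bounds of space $o(s)$, time $2^{o(s)}$ and space $O(s)$. This gives 3 and 4. It also gives 2, because by the nondeterministic space hierarchy theorem \cite{Imm}, nondeterministic space $f(s)$ is a proper subclass of nondeterministic linear space whenever $f(s)=o(s)$.
\qed
\end{proof}

\section{Conclusion}
\label{sec:conc}

Multiprocessor feasibility of sporadic tasks is complete for nondeterministic linear space, and ten tasks on two processors already have this complexity. We do not know whether ten is the least such number. The problem is trivial for $n\le m$, so for each $m\ge2$ the cases $m+1\le n\le m+7$ remain open.

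Our reduction needs large numbers. This cannot be avoided, since for fixed $n$ the algorithm of Theorem~\ref{thm:alg} runs in pseudopolynomial time. It would be interesting to know whether the exponent of that running time must grow linearly with $n$, and whether online feasibility \cite{BM} is also hard for a fixed number of tasks.

\end{document}
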